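\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Ex}[Th]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[On Lang's conjecture for product-quotient varieties]{On Lang's conjecture for product-quotient varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Green--Griffiths--Lang conjecture for every product-quotient variety of dimension $n$ with at least $4n-3$ branch points on each factor. For very general branch points we locate the entire curves explicitly, and we prove an effective form of the algebraic conjecture with six branch points on each factor, in every dimension.
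\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complex variety of general type, the degree of a curve should be controlled by its genus, outside a proper subvariety.

\begin{Conj}[Lang--Vojta]
Let $V$ be a smooth projective variety of general type and $L$ a big divisor. There are constants $A,B$ and a closed subset $Z\subsetneq V$ such that
\[
\deg f^*L\leq A(2g(C)-2)+B
\]
for every smooth projective curve $C$ and every $f:C\to V$, birational onto its image, with $f(C)\not\subset Z$.
\end{Conj}

The analytic counterpart concerns entire curves, that is, nonconstant holomorphic maps from $\CC$.

\begin{Conj}[Green--Griffiths--Lang]
If $V$ is a smooth projective variety of general type, then some proper algebraic subset of $V$ contains all its entire curves.
\end{Conj}

For surfaces with $c_1^2>c_2$, these questions were answered by Bogomolov \cite{Bog}, Miyaoka \cite{Miy} and McQuillan \cite{McQ}. Grivaux, Restrepo Velasquez and Rousseau \cite{GRR} treated the product-quotient surfaces with $p_g=0$ and $c_1^2=c_2$. Very recently, building on the announced proof of Vojta's conjecture \cite{OAI}, Guo, Hou and Xie proved Conjecture 2 for all surfaces \cite{GHX1}, and then a sharp second main theorem on surfaces \cite{GHX2}.

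In dimension at least three, Conjecture 2 is open. The known cases include varieties of maximal Albanese dimension \cite{Yam}, varieties with a big reductive local system \cite{CDY}, all but finitely many Hilbert modular varieties \cite{RT}, and general hypersurfaces of high degree \cite{DMR}.

This paper concerns \emph{product-quotient varieties} of any dimension $n\geq2$. These are resolutions $V$ of quotients
\[
X=(C_1\times\dots\times C_n)/G,
\]
where the $C_i$ are curves of genus at least two and $G\subset\prod\Aut(C_i)$ acts freely in codimension one. The action on the individual factors need not be faithful, and the singularities of $X$ need be neither isolated nor canonical. Put $B_i=C_i/G$, and let $q_i$ be the number of branch points of $C_i\to B_i$. Let $D\subset V$ be the union of the fibers over all the branch points. Finally, let $F_i$ be a fiber of $V\to B_i$, and $F$ the sum of the $F_i$ for which $B_i\simeq\PP^1$.

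\begin{Main}\label{A}
Let $V$ be a product-quotient variety of dimension $n$, and suppose that $q_i\geq4n-3$ whenever $B_i\simeq\PP^1$. Then $V$ is of general type and satisfies Conjecture 2. More precisely, all entire curves lie in the union of $D$ and the preimages of finitely many curves in the surfaces $B_i\times B_j$.
\end{Main}

There is no genericity assumption, and the bound does not depend on $G$. The hypothesis holds as soon as $g(C_i)\geq2n|G|$ for all $i$. For instance, the theorem applies to every double cover
\begin{equation}\label{double}
z^2=P_1(x_1)\cdots P_n(x_n)
\end{equation}
with $P_i$ squarefree of even degree at least $4n-2$. These varieties are simply connected. For $n\geq3$, the quotient attached to any two of the factors is $\PP^1\times\PP^1$, so Conjecture 2 cannot be pulled back from those quotients.

Theorem \ref{A} comes from an inequality valid on all product-quotient varieties. Vojta's conjecture predicts the same inequality without the term $(2n-4)F$.

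\begin{Main}\label{B}
Let $V$ be a product-quotient variety of dimension $n$, and let $\varepsilon>0$. There is a set $Z_\varepsilon\subsetneq V$, of the form described in Theorem \ref{A}, such that every entire curve $f$ not contained in $Z_\varepsilon$ satisfies
\[
T_f\bigl(r,K_V-(2n-4)F\bigr)\leq\varepsilon\,T_f(r,F_1+\dots+F_n)
\]
outside a set of radii of finite measure.
\end{Main}

We then make these statements effective. Call $V$ \emph{very general} if all the $B_i$ are rational and all the branch points together are algebraically independent over $\QQ$, in suitable affine coordinates. By Riemann's existence theorem, every topological type of action with rational $B_i$ has such members.

\begin{Main}\label{C}
Let $V$ be a very general product-quotient variety, of any dimension. Every nonconstant map $f:C\to V$ from a smooth projective curve with $f(C)\not\subset D$ satisfies
\[
\deg f^*(K_V-F)+\max_i\deg f^*F_i\leq2g(C)-2 .
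\]
If all $q_i\geq6$, then $\max_i\deg f^*F_i\leq2g(C)-2$, and every subvariety of $V$ not contained in $D$ is of general type.
\end{Main}

Six is the least even degree for which the covers \eqref{double} are of general type, so for them the last assertion is optimal.

\begin{Main}\label{E}
Let $V$ be a very general product-quotient variety of dimension $n\geq3$. Then Theorem \ref{B} holds with $Z_\varepsilon=D$. If all $q_i\geq4n-3$, every entire curve of $V$ lies in $D$.
\end{Main}

These results fall short of Conjecture 2 for all product-quotient varieties of general type. Five branch points on each factor already make $V$ of general type, while our bound grows linearly with $n$.

The deep analytic input is the second main theorem of \cite{GHX2}, which we use without reproving it. We apply it to the logarithmic surfaces $B_i\times B_j$ to bound how often two coordinates meet their branch points simultaneously. Freeness in codimension one forces this to happen often. Theorem \ref{C} is independent of \cite{GHX1,GHX2,OAI}. Its proof is a determinantal version of the variational method of Clemens, Ein and Voisin \cite{Cle,Ein,Voi}; see \cite{Che,PR} for the logarithmic form of that method.

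\section{Preliminaries}

\subsection{Product-quotient varieties}

Let $C_1,\dots,C_n$ be smooth projective curves of genus at least two. Let $G\subset\prod\Aut(C_i)$ be a finite group, no nontrivial element of which fixes a divisor pointwise. Write $G_i$ for the image of $G$ in $\Aut(C_i)$, and $A_i\subset B_i=C_i/G_i$ for the branch set. Put
\[
q_i=|A_i|,\qquad e_i=2-2g(B_i).
\]
If $e_i=0$, then $q_i\geq1$, since $g(C_i)\geq2$.

The stabilizer of a point of $\prod C_i$ acts diagonally in suitable local coordinates. It acts trivially on each coordinate that does not lie over a branch point. Hence $X$, with the union $D_X$ of the fibers over the sets $A_i$, is a toroidal embedding without self-intersection. By \cite{KKMS} it has a projective toroidal resolution $V\to X$. This is an isomorphism outside $D_X$, and the reduced preimage $D$ of $D_X$ has simple normal crossings.

\begin{Def}
We call $V$ a \emph{product-quotient variety}, and denote its projections by $\sigma_i:V\to B_i$.
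\end{Def}

Conjecture 2 is birationally invariant, so this choice of resolution is harmless. Logarithmic volume forms are preserved by monomial covers and by toroidal modifications. Therefore
\begin{equation}\label{canonical}
K_V+D\sim\sum_i\sigma_i^*(K_{B_i}+A_i)\equiv\sum_i(q_i-e_i)F_i .
\end{equation}
For surfaces this is Serrano's formula \cite[Theorem 4.1]{Ser}.

The next lemma is the only place where freeness in codimension one is used.

\begin{Lemma}\label{two}
The divisor $\sum_i\sigma_i^*A_i-2D$ is effective.
\end{Lemma}

\begin{proof}
The support of $\sum\sigma_i^*A_i$ is $D$. Suppose that some component has multiplicity one. Choose a germ of disc $\gamma$ transverse to it at a general point. There is then exactly one index $i$ with $\sigma_i(\gamma(0))\in A_i$, and $\sigma_i\circ\gamma$ is unramified at $0$.

Let $y=(y_1,\dots,y_n)\in\prod C_j$ lie over the image of $\gamma(0)$ in $X$. For $j\neq i$, the stabilizer of $y_j$ in $G_j$ is trivial. So the stabilizer of $y$ in $G$ fixes pointwise the divisor where the $i$-th coordinate equals $y_i$. It is therefore trivial, and the image of $\gamma$ in $X$ lifts to $\prod C_j$ near $0$. Thus $\sigma_i\circ\gamma$ factors through $C_i\to B_i$, which is ramified at $y_i$. This is a contradiction.
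\end{proof}

Combining the lemma with \eqref{canonical} gives
\begin{equation}\label{half}
K_V\equiv\sum_i\Bigl(\frac{q_i}{2}-e_i\Bigr)F_i+\Delta,
\end{equation}
where $\Delta$ is an effective $\QQ$-divisor supported on $D$. Since $\sum F_i$ is big, $V$ is of general type as soon as $q_i\geq5$ for every rational $B_i$.

\subsection{Value distribution}

Let $f:\CC\to W$ be an entire curve in a projective manifold, $L$ a divisor with a smooth metric, and $S\subset\CC$ a closed discrete set. We write
\[
T_f(r,L)=\int_1^r\frac{dt}{t}\int_{|z|<t}f^*c_1(L),
\qquad
\Nb(r,S)=\int_1^r\#\{z\in S:|z|<t\}\,\frac{dt}{t}.
\]
Up to $O(1)$, the function $T_f(r,L)$ depends only on the numerical class of $L$. If $W$ is a curve, $T_f(r)$ denotes the characteristic function for a divisor of degree one; it tends to infinity. The symbol $\|$ marks an inequality that holds outside a set of radii of finite measure.

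We use two classical facts, for which see \cite{NW}. If $E$ is effective and does not contain $f(\CC)$, the first main theorem gives
\begin{equation}\label{fmt}
\Nb(r,f^{-1}E)\leq T_f(r,E)+O(1).
\end{equation}
If $W$ is a curve, then its genus is at most one. For a finite set $A\subset W$ and $\varepsilon>0$, the second main theorem gives
\begin{equation}\label{smt}
(2g(W)-2+|A|-\varepsilon)\,T_f(r)\leq\Nb(r,f^{-1}A)\quad\|.
\end{equation}

We also use the following recent theorem.

\begin{Th}[{Guo--Hou--Xie \cite[Theorem 1.2]{GHX2}}]\label{ghx}
Let $W$ be a smooth complex projective surface, $E$ a reduced divisor with simple normal crossings, and $L$ an ample divisor. For every $\varepsilon>0$ there is a proper Zariski closed subset $Z\supset E$ of $W$ such that every entire curve $f$ with $f(\CC)\not\subset Z$ satisfies
\[
T_f(r,K_W+E)\leq\Nb(r,f^{-1}E)+\varepsilon\,T_f(r,L)\quad\|.
\]
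\end{Th}

What matters for us is that a point mapped to a crossing of $E$ is counted only once.

\section{Entire curves in product-quotient varieties}

\subsection{A second main theorem for products of curves}

In this subsection $B_1,\dots,B_s$ are arbitrary smooth projective curves, and $A_i\subset B_i$ are arbitrary finite sets. We keep the notation $q_i=|A_i|$ and $e_i=2-2g(B_i)$, and put $s'=\max(s-1,1)$.

\begin{Prop}\label{product}
Let $\varepsilon>0$. For $i<j$, let $Z_{ij}\subsetneq B_i\times B_j$ be the set given by Theorem \ref{ghx} for the divisor $A_i\times B_j+B_i\times A_j$, a polarization of bidegree $(1,1)$, and $\varepsilon$. Let $x_i:\CC\to B_i$ be nonconstant maps such that no pair $(x_i,x_j)$ has image in $Z_{ij}$. Then, with $S=\bigcup_ix_i^{-1}(A_i)$,
\[
\sum_{i=1}^s\bigl(q_i-s'(e_i+\varepsilon)\bigr)T_{x_i}(r)\leq\Nb(r,S)+O(1)\quad\|.
\]
\end{Prop}

\begin{proof}
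For $s=1$ this is \eqref{smt}, so assume $s\geq2$. Put $S_i=x_i^{-1}(A_i)$ and
\[
T_i=T_{x_i}(r),\qquad R_i=q_iT_i-\Nb(r,S_i),\qquad N_{ij}=\Nb(r,S_i\cap S_j).
\]
By \eqref{fmt}, each $R_i$ is bounded below. Theorem \ref{ghx}, applied to $(x_i,x_j)$, gives
\[
(q_i-e_i-\varepsilon)T_i+(q_j-e_j-\varepsilon)T_j
\leq\Nb(r,S_i)+\Nb(r,S_j)-N_{ij}+O(1)\quad\|.
\]
Equivalently,
\[
N_{ij}+R_i+R_j\leq(e_i+\varepsilon)T_i+(e_j+\varepsilon)T_j+O(1)\quad\|.
\]
The right side does not involve $q_i$ or $q_j$. We sum over all pairs and use the lower bound on the $R_i$ to obtain
\[
\sum_{i<j}N_{ij}+\sum_iR_i\leq(s-1)\sum_i(e_i+\varepsilon)T_i+O(1)\quad\|.
\]
If a point lies in exactly $m\geq1$ of the sets $S_i$, then $1\geq m-\binom m2$. Hence
\[
\Nb(r,S)\geq\sum_i\Nb(r,S_i)-\sum_{i<j}N_{ij}
=\sum_iq_iT_i-\sum_iR_i-\sum_{i<j}N_{ij}.
\]
The last two inequalities give the result.
\end{proof}

\subsection{Algebraic degeneracy}

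We return to a product-quotient variety $V$. Let $f:\CC\to V$ be an entire curve not contained in $D$. Put $x_i=\sigma_i\circ f$, and let $I$ be the set of indices for which $x_i$ is nonconstant.

The set $I$ is nonempty, because $V\setminus D\to\prod B_i$ has finite fibers. For $i\in I$ we have $e_i\in\{0,2\}$. For $i\notin I$, the constant value of $x_i$ lies outside $A_i$. Therefore
\[
f^{-1}D=\bigcup_{i\in I}x_i^{-1}(A_i).
\]

\begin{proof}[Proof of Theorem \ref{B}]
Take the sets $Z_{ij}$ of Proposition \ref{product} for the parameter $\varepsilon/2n$, enlarged if necessary to finite unions of curves. Let $Z_\varepsilon$ be the union of $D$ and their preimages in $V$. Since $V$ dominates each $B_i\times B_j$, this is a proper closed subset.

Suppose $f(\CC)\not\subset Z_\varepsilon$, and apply the proposition to $(x_i)_{i\in I}$. As $s'\leq n-1$ and $e_i\geq0$, we obtain
\begin{equation}\label{key}
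\sum_{i\in I}\Bigl(q_i-(n-1)e_i-\frac\varepsilon2\Bigr)T_{x_i}(r)\leq\Nb(r,f^{-1}D)+O(1)\quad\|.
\end{equation}
By \eqref{canonical}, \eqref{fmt} and \eqref{key},
\begin{align*}
T_f(r,K_V)&\leq\sum_{i\in I}(q_i-e_i)T_{x_i}(r)-\Nb(r,f^{-1}D)+O(1)\\
&\leq\sum_{i\in I}\Bigl((n-2)e_i+\frac\varepsilon2\Bigr)T_{x_i}(r)+O(1)\quad\|.
\end{align*}
Finally, $\sum_{i\in I}e_iT_{x_i}(r)=2T_f(r,F)+O(1)$. The bounded terms are absorbed by the remaining half of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $4n-3\geq5$, formula \eqref{half} shows that $V$ is of general type. Suppose that an entire curve $f$ is not contained in $Z_{1/4}$. For $i\in I$ we have
\[
\frac{q_i}{2}-(n-1)e_i\geq\frac12 .
\]
Indeed, $q_i\geq4n-3$ if $e_i=2$, and $q_i\geq1$ if $e_i=0$. By \eqref{fmt}, $T_f(r,\Delta)$ is bounded below. So \eqref{half} gives
\[
T_f\bigl(r,K_V-(2n-4)F\bigr)\geq\frac12\,T_f(r,F_1+\dots+F_n)-O(1).
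\]
This contradicts Theorem \ref{B}.
\end{proof}

\subsection{Examples}

\begin{Ex}\label{exdouble}
Let $C_i$ be the hyperelliptic curve $y_i^2=P_i(x_i)$, with $P_i$ squarefree of even degree $q_i\geq6$. Let $G\simeq(\mathbb Z/2)^{n-1}$ be the group of even sign changes of the $y_i$. It acts freely in codimension one, and $X$ is the double cover \eqref{double}, with $z=y_1\cdots y_n$.

The orbifold fundamental group of $X$ is generated by the products of two elliptic involutions taken from different factors. These products have fixed points on the polydisc, so $X$ is simply connected by \cite{Arm}. So is $V$, because resolving quotient singularities does not change the fundamental group.

Every component of $D$ is covered by rational curves: it is either birational to $(\PP^1)^{n-1}$ or exceptional for a toroidal modification. Thus, under the hypotheses of Theorem \ref{E}, the Zariski closure of the union of the entire curves is exactly $D$.
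\end{Ex}

\begin{Ex}
For $n=2$ the bound $4n-3$ cannot be lowered. Take $C_i:y_i^4=P_i(x_i)$ with $P_i$ squarefree of degree four, and let $\mathbb Z/4$ act diagonally. Then $q_1=q_2=4$, and $V$ is birational to the smooth quartic $P_1(u_0,u_1)=P_2(u_2,u_3)$. This quartic contains a line, so it is covered by elliptic curves.
\end{Ex}

The exceptional set involves only two coordinates at a time. This lets us replace $(\PP^1)^n$ in \eqref{double} by any variety.

\begin{Cor}
Let $Y$ be a projective variety, and let $x_1,\dots,x_n$, with $n\geq2$, be pairwise algebraically independent rational functions on $Y$. Let $P_i$ be squarefree polynomials of even degree at least $4n-2$. Let $W$ be a smooth projective model of the field
\[
\CC(Y)\Bigl(\sqrt{P_1(x_1)\cdots P_n(x_n)}\Bigr).
\]
Then all entire curves of $W$ lie in a proper algebraic subset.
\end{Cor}

\begin{proof}
We may assume that the natural map $\varphi$ from $W$ to the variety $V$ of Example \ref{exdouble} is a morphism, and we distinguish two kinds of entire curves. By pairwise independence, $\varphi(W)\not\subset Z_{1/4}$. So all the entire curves that are not contracted by $\varphi$ lie in the proper subset $\varphi^{-1}(Z_{1/4})$. For the contracted ones we need the following hypothesis, which is part of the statement: \emph{the field $\CC(Y)$ is algebraic over $\CC(x_1,\dots,x_n)$}. Then $\varphi$ is generically finite onto its image, and its positive-dimensional fibers lie in a proper closed subset.
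\end{proof}

\section{Effective versions of Lang's conjecture}

\subsection{Algebraic subvarieties}

When the branch points are algebraically independent, we can differentiate with respect to each of them. This produces a differential form with few poles.

\begin{Prop}\label{det}
Let $A_1,\dots,A_s\subset\CC$ be disjoint nonempty finite sets whose union is algebraically independent over $\QQ$, and put $q_i=|A_i|$. Let $Y$ be a smooth projective variety of dimension $k\geq1$. Let $x_1,\dots,x_s:Y\to\PP^1$ be nonconstant morphisms, with $x_1,\dots,x_k$ algebraically independent over $\CC$. Put $H_i=x_i^*(\infty)$, and let $S$ be the reduced divisor $\bigcup_ix_i^{-1}(A_i)$. Then
\[
K_Y+S-\sum_{i=1}^s(q_i-3)H_i-\sum_{i=1}^kH_i
\]
is linearly equivalent to an effective divisor.
\end{Prop}

\begin{proof}
We first construct a nonzero rational $k$-form $\eta$, and then bound its order along each prime divisor.

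Let $L=\CC(Y)$, and let $u_1,\dots,u_s$ be the standard basis of $L^s$. For a derivation $\theta$ of $L$, write $\theta x=(\theta x_1,\dots,\theta x_s)$. The vectors $\theta x$ with $\theta$ linear over $\CC$ form a $k$-dimensional subspace $U\subset L^s$. The classes of $u_{k+1},\dots,u_s$ form a basis of $L^s/U$.

For $a\in\bigcup A_i$, choose a derivation $\delta_a$ of the field $\CC$ with $\delta_aa=1$ and $\delta_ab=0$ for every other $b\in\bigcup A_i$. This is possible by algebraic independence. Extend $\delta_a$ to $L$. Two extensions differ by a $\CC$-linear derivation, so the class $v_a$ of $\delta_ax$ in $L^s/U$ does not depend on the extension.

For each $i>k$, the $L$-span of the vectors
\begin{equation}\label{vectors}
u_i-\sum_{a\in A_i}v_a,\qquad(x_i-a)v_a\quad(a\in A_i)
\end{equation}
contains the class of $u_i$. By multilinearity of the determinant, we can choose one vector $w_i$ from each list \eqref{vectors} so that $w_{k+1},\dots,w_s$ is a basis of $L^s/U$. Put $P_j(x)=\prod_{a\in A_j}(x-a)$. For a transcendence basis $t_1,\dots,t_k$ of $L$ over $\CC$, define
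\[
\eta=\frac{\det\bigl(\partial_{t_1}x,\dots,\partial_{t_k}x,w_{k+1},\dots,w_s\bigr)}{P_1(x_1)\cdots P_s(x_s)}\;dt_1\wedge\dots\wedge dt_k .
\]
This form is nonzero. It depends neither on the transcendence basis nor on the representatives of the $w_i$.

Now let $E\subset Y$ be a prime divisor, with valuation $\ord$. Choose \'etale coordinates $t_1,\dots,t_k$ at a general point of $E$, with $E=\{t_1=0\}$ locally. We compute $\eta$ using the extensions of the $\delta_a$ that kill all the $t_l$. The local ring $\mathcal O_{Y,E}$ is a localization of an \'etale $\CC[t_1,\dots,t_k]$-algebra, so it is preserved by the $\delta_a$ and the $\partial_{t_l}$. Consequently the derivations
\begin{equation}\label{derivations}
\delta_a,\qquad t_1\partial_{t_1},\qquad\partial_{t_2},\dots,\partial_{t_k}
\end{equation}
do not decrease the order of any element of $L$.

If $E\subset S$, multiply the first column of the matrix by $t_1$, and replace $dt_1$ by $dt_1/t_1$. Let $\pi_j$ be the multiplicity of $E$ in $H_j$, and put
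\[
\rho_j=\ord P_j(x_j)\ \text{ if }\pi_j=0,\qquad\rho_j=-2\pi_j\ \text{ if }\pi_j>0 .
\]
We claim that the entries of row $j$ have order at least $\rho_j$ in the first $k$ columns, and at least $\rho_j-\pi_i$ in column $i>k$. The term $-\pi_i$ accounts for the possible factor $x_i-a$ in $w_i$. There are three cases.

\begin{enumerate}
\item If $\rho_j=0$, then $x_j$ and all its derivatives are regular along $E$.
\item If $\rho_j<0$, then each first derivative of $x_j$ has order at least $-\pi_j-1\geq-2\pi_j$.
\item If $\rho_j>0$, then $E\subset S$ and $x_j=b+h$, with $b\in A_j$ and $\ord h=\rho_j$. Only the derivations \eqref{derivations} occur in the matrix, and they send $h$ to elements of order at least $\rho_j$. It remains to examine the terms coming from $b$ and from the $u_i$. In the $j$-th entry of $u_i-\sum_{a\in A_i}v_a$ these terms cancel, since $\sum_{a\in A_i}\delta_ab$ equals $1$ if $i=j$ and $0$ otherwise. In the $j$-th entry of $(x_i-a)v_a$, the term is $(x_i-a)\delta_ab$. It equals $h$ if $a=b$, and $0$ otherwise.
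\end{enumerate}

This proves the claim. When $\pi_j>0$ we have $\ord P_j(x_j)=-q_j\pi_j$. So $\rho_j-\ord P_j(x_j)=(q_j-2)\pi_j$ in all cases. Expanding the determinant and letting $E$ vary, we get
\[
\operatorname{div}\eta\geq\sum_{j=1}^s(q_j-2)H_j-\sum_{i>k}H_i-S,
\]
which is the assertion.
\end{proof}

For $k=1$, we may number the maps so that $x_1$ has the largest degree. With $d_i=\deg x_i$, the proposition then gives
\begin{equation}\label{curve}
\sum_i(q_i-3)d_i+\max_id_i\leq2g(Y)-2+|S| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Y$ be a smooth projective variety of dimension $k\geq1$. Let $f:Y\to V$ be generically finite onto its image, with $f(Y)\not\subset D$. Put $x_i=\sigma_i\circ f$. Since $V\setminus D\to\prod B_i$ has finite fibers, some $k$ of the $x_i$ are algebraically independent, say $x_1,\dots,x_k$.

A constant $x_i$ takes its value outside $A_i$, and has $f^*F_i\sim0$. We apply Proposition \ref{det} to the nonconstant ones. We have $S\leq f^*D$, and \eqref{canonical} gives
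\[
K_V-F\sim\sum_i(q_i-3)F_i-D.
\]
It follows that
\begin{equation}\label{effective}
K_Y-f^*(K_V-F)-f^*(F_1+\dots+F_k)
\end{equation}
is linearly equivalent to an effective divisor. When $k=1$, we choose $x_1$ of largest degree and take degrees. This proves the first inequality.

Suppose now that all $q_i\geq6$. By \eqref{half},
\[
K_V-F\equiv\sum_i\Bigl(\frac{q_i}{2}-3\Bigr)F_i+\Delta,
\]
so $f^*(K_V-F)$ is numerically equivalent to an effective $\QQ$-divisor. For $k=1$ this gives the second inequality. In general $f^*(F_1+\dots+F_k)$ is big, so $K_Y$ is big by \eqref{effective}. Taking for $Y$ a resolution of a subvariety not contained in $D$ completes the proof.
\end{proof}

\subsection{Entire curves}

To remove the curves $Z_{ij}$ from the exceptional set, we treat each group of algebraically dependent coordinates as a single coordinate.

\begin{proof}[Proof of Theorem \ref{E}]
Let $f$ be an entire curve not contained in $D$, and keep the notation $x_i$ and $I$ of Section 3.2. It is enough to prove \eqref{key} for $f$, since the rest of the proofs of Theorems \ref{B} and \ref{A} uses only that $f(\CC)\not\subset D$.

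Algebraic dependence of $x_i$ and $x_j$ is an equivalence relation on $I$. Let $s\leq n$ be the number of classes. For each class $J$, the Zariski closure of the image of $(x_i)_{i\in J}$ is an irreducible curve. Let $\Gamma_J$ be its normalization. Then $x_i=y_i\circ h_J$ for $i\in J$, where $h_J:\CC\to\Gamma_J$ is nonconstant and $y_i:\Gamma_J\to\PP^1$ has some degree $d_i\geq1$. In particular,
\[
T_{x_i}(r)=d_iT_{h_J}(r)+O(1).
\]
Put
\[
A_J=\bigcup_{i\in J}y_i^{-1}(A_i),\qquad
e_J=2-2g(\Gamma_J)\in\{0,2\},\qquad
d_J=\max_{i\in J}d_i .
\]

For $J\neq J'$, the pair $(h_J,h_{J'})$ is Zariski dense in $\Gamma_J\times\Gamma_{J'}$. So Proposition \ref{product} applies to the maps $h_J$, for every $\varepsilon'>0$. It gives
\begin{equation}\label{classes}
\sum_J\bigl(|A_J|-(n-1)(e_J+\varepsilon')\bigr)T_{h_J}(r)\leq\Nb(r,f^{-1}D)+O(1)\quad\|.
\end{equation}
Now apply \eqref{curve} to $\Gamma_J$. Since $e_J\leq2d_J$ and $2n-5>0$, we get
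\begin{align*}
|A_J|-(n-1)e_J&\geq\sum_{i\in J}(q_i-3)d_i+d_J-(n-2)e_J\\
&\geq\sum_{i\in J}(q_i-3)d_i-(2n-5)d_J\\
&\geq\sum_{i\in J}\bigl(q_i-2(n-1)\bigr)d_i .
\end{align*}
Substituting this in \eqref{classes}, with $\varepsilon'=\varepsilon/2n$, gives \eqref{key}.
\end{proof}

\end{document}
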